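\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Horoballs and fixed point sets of parabolic isometries]
{Horoballs and the centers of fixed point sets\\ of parabolic isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the main theorems of Fujiwara, Nagano, and
  Shioya on a parabolic isometry of a proper $\CAT(0)$-space: its fixed
  point set at infinity has radius at most $\pi/2$, is contractible,
  and has a canonical center when the space is finite-dimensional.
  Apart from textbook $\CAT(0)$ geometry, the only tool is Brouwer's
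  fixed point theorem.  The dimension of the Tits boundary plays no role.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic isometry of the hyperbolic plane fixes exactly one point at
infinity.  In a general $\CAT(0)$-space it may fix many, and one would
like to single out one of them.  For Hadamard manifolds this was done by
Schroeder (Appendix 3 in \cite{BGS}) and Eberlein \cite{E}.  Fujiwara,
Nagano, and Shioya \cite{FNS} extended their results to proper
$\CAT(0)$-spaces.  The proof in \cite{FNS}, like the later proofs known
to us, first bounds the dimension of the Tits boundary and then studies
finite-dimensional $\CAT(1)$-spaces.  In this note we replace both steps
by one elementary lemma on horoballs in the space itself.

\subsection{Main theorems and earlier proofs}

Let $X$ be a proper $\CAT(0)$-space, and $X(\infty)$ its ideal boundary
with the Tits metric $Td$.  An isometry $f$ of $X$ is \emph{parabolic}
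if the function $d_f(p) := d(p,f(p))$ has no minimum on $X$.  We write
$X_f(\infty)$ for the set of points of $X(\infty)$ fixed by $f$.  The
\emph{radius} of a non-empty metric space $A$ is
\[
\rad A := \inf_{x \in A}\, \sup_{y \in A} d(x,y).
\]
The points $x \in A$ realizing the infimum are the \emph{centers} of
$A$.  They form a subspace $C(A)$, and we put $C^2(A) := C(C(A))$.

The next two statements are Theorems 1.1 and 1.3 of \cite{FNS}.  It is
assumed there in addition that all spaces of directions of $X$ are
compact.  As is known from \cite{CM}, this assumption is unnecessary.

\begin{thm}\label{thm:radius}
  If $f$ is a parabolic isometry of a proper $\CAT(0)$-space $X$, then
  $X_f(\infty)$ is non-empty, satisfies $\rad X_f(\infty) \le \pi/2$,
  and is contractible in the Tits topology.
\end{thm}

\begin{thm}\label{thm:center}
  If moreover the covering dimension $\dim X$ is finite, then
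  $C^2(X_f(\infty))$ has exactly one point.  Every isometry of $X$ that
  preserves $X_f(\infty)$, in particular every isometry that commutes
  with $f$, fixes this point.
\end{thm}

The shortest earlier proof that we know is that of Caprace and Monod
(Proposition 3.2 and Corollary 3.3 in \cite{CM}).  They obtain the
radius bound in a few lines, using nearest point projections in place of
the gradient curves of \cite{FNS}.  We use their idea for Theorem
\ref{thm:radius}, and only the arrangement of that step is ours.

Most of the work lies in Theorem \ref{thm:center}, and this is where our
proof is simpler.  For this part, \cite{CM} invokes a theorem of Balser
and Lytchak on finite-dimensional $\CAT(1)$-spaces (Proposition 1.4 in
\cite{BL}).  Its proof passes to ultraproducts.  It uses Lytchak's
result that ultralimits do not raise the geometric dimension \cite{L},
and Kleiner's theorem that some space of directions contains a round
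sphere of top dimension \cite{K}.  To apply it, one must also deduce
from $\dim X < \infty$ that the Tits boundary has finite geometric
dimension (see \cite{K} together with \cite{FNS} or Proposition 2.1 in
\cite{CL}).  We need none of these results, and we do not recover them.
In their place we prove directly:

\begin{thm}\label{thm:small}
  Let $X$ be a proper $\CAT(0)$-space with $\dim X \le n < \infty$.  If
  $X(\infty)$ is non-empty and $\diam X(\infty) \le \pi/2$, then
  \[
  \rad X(\infty) \le \arccos \frac{1}{n+1} < \frac{\pi}{2}.
  \]
\end{thm}

\begin{exmp}
  The ideal boundary of the orthant $[0,\infty)^n$, $n \ge 2$, is a
  spherical simplex of diameter $\pi/2$ and radius
  $\arccos(1/\sqrt{n})$.  So any bound in Theorem \ref{thm:small} has to
  approach $\pi/2$ as $n \to \infty$.  We do not try to optimize ours.
\end{exmp}

\subsection{Ideas of the proof}

We intersect a sublevel set of $d_f$ with one horoball for each point of
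$X_f(\infty)$, and get a closed convex set $K \subset X$.  Theorem
\ref{thm:radius} amounts to the non-compactness of $K$, and Theorem
\ref{thm:center} follows by applying Theorem \ref{thm:small} to $K$.

Theorem \ref{thm:small} rests on the following observation.  If $\diam
X(\infty) \le \pi/2$, then walking towards a point at infinity lowers
the Busemann function of that point at unit rate and raises no other
Busemann function.  A walk of total length $R$ can therefore lower
finitely many Busemann functions by at least any prescribed amounts with
sum $R$.  Brouwer's theorem chooses the amounts so that \emph{all}
Busemann functions drop by at least $R/(n+1)$.

This is an argument of Helly type.  Caprace and Lytchak \cite{CL}
applied Helly's theorem to balls in order to compare radius and diameter
in finite-dimensional spaces.  Covers of bounded order are combined with
Sperner's lemma in \cite{FNS} and in Ivanov's proof of Helly's theorem
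\cite{I}.  Applying Brouwer's theorem to a map built from a partition of
unity is a classical device (cf.~\cite{Br}).

\section{Preliminaries}

From now on, $X$ is a proper $\CAT(0)$-space with a base point $o$.
Geodesics have unit speed, and $\gamma_{px}$ is the unique geodesic or
ray from $p \in X$ to $x \in X \cup X(\infty)$.  We use the following
standard facts from \cite{BH}.

\begin{enumerate}
\item[(F1)] The distance between two geodesics is a convex function of
  the parameter (II.2.2).  Hence $d_f$ is convex for every isometry $f$,
  and $d(\gamma_{px}(t),\gamma_{qx}(t)) \le d(p,q)$ for $x \in
  X(\infty)$.  The nearest point projection to a non-empty closed convex
  set is well defined and $1$-Lipschitz (II.2.4).

\item[(F2)] For $y \in X(\infty)$, the \emph{Busemann function}
  \[
  b_y(p) := \lim_{s \to \infty}
  \{ d(p,\gamma(s)) - d(o,\gamma(s)) \}
  \]
  is the same for all rays $\gamma$ tending to $y$.  It is convex and
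  $1$-Lipschitz (II.8.20, II.8.22).  Clearly $b_y(o) = 0$ and
  $b_y(\gamma_{py}(t)) = b_y(p) - t$.

\item[(F3)] The angle metric $\angle = \min\{Td,\pi\}$ makes $X(\infty)$
  a complete $\CAT(1)$-space (II.9.13).  For $p \in X$ and $x,y \in
  X(\infty)$, let $\alpha(t,s)$ be the Euclidean comparison angle at $p$
  between $\gamma_{px}(t)$ and $\gamma_{py}(s)$.  Then $\alpha$ is
  non-decreasing in each variable, and $\angle(x,y) = \sup_{t,s>0}
  \alpha(t,s)$ (II.3.1, II.9.8).

\item[(F4)] In a $\CAT(1)$-space, balls of radius $< \pi$ are
  contractible (II.1.4).  A complete $\CAT(1)$-space of radius $< \pi/2$
  has exactly one center (II.2.7).
\end{enumerate}

A non-empty closed convex set $K \subset X$ is itself a proper
$\CAT(0)$-space.  For any $p \in K$, its ideal boundary is
\[
K(\infty) = \{\, x \in X(\infty) \mid \gamma_{px} \text{ lies in } K \,\},
\]
and by (F3) its angle metric is the restriction of that of $X(\infty)$.
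On a subset of $X(\infty)$ contained in a closed ball of radius $\pi/2$
we have $Td \le \pi$, hence $Td = \angle$.  It is therefore enough to
prove the three theorems for the metric $\angle$, as long as we find
such a ball containing $X_f(\infty)$.

The next lemma is a form of the known formula for the slope of a
Busemann function (cf.~\cite{KLM}, and Section 2 of \cite{CM}).

\begin{lem}\label{lem:slope}
  For any $p \in X$ and $x,y \in X(\infty)$,
  \[
  \cos\angle(x,y) = \inf_{t>0} \frac{b_y(p) - b_y(\gamma_{px}(t))}{t}.
  \]
  In particular, $\angle(x,y) \le \pi/2$ if and only if $b_y \le b_y(p)$
  along $\gamma_{px}$.
\end{lem}

\begin{proof}
  Fix $t > 0$ and put $l(s) := d(\gamma_{px}(t),\gamma_{py}(s))$.  The
  law of cosines gives
  \[
  \cos\alpha(t,s)
  = \frac{t}{2s} + \frac{s - l(s)}{t} \cdot \frac{s + l(s)}{2s}.
  \]
  As $s \to \infty$, we have $s - l(s) \to b_y(p) - b_y(\gamma_{px}(t))$
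  by (F2), and so $l(s)/s \to 1$.  Since $\alpha$ is non-decreasing in
  $s$, the quotient in the lemma equals $\inf_{s>0}\cos\alpha(t,s)$.
  Now take the infimum over $t$ and use (F3).
\end{proof}

\section{The radius of the fixed point set}\label{sec:radius}

This section contains the proof of Theorem \ref{thm:radius}.

Let $f$ be parabolic and $A := X_f(\infty)$.  A ray tends to a point of
$A$ if and only if $d_f$ is bounded along it.  By convexity, this
happens if and only if $d_f$ is non-increasing along it.  Thus every
non-empty sublevel set $D_a := \{d_f \le a\}$ is a closed convex set
with $D_a(\infty) = A$.  In particular, $A$ is a complete
$\CAT(1)$-space by (F3).  Define
\[
K := \{\, p \in X \mid d_f(p) \le d_f(o), \
b_y(p) \le 0 \text{ for all } y \in A \,\}.
\]
This set is closed and convex, and contains $o$.  Lemma \ref{lem:slope}
with $p = o$ shows that
\begin{equation}\label{eq:K}
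  K(\infty) = \{\, x \in A \mid
  \angle(x,y) \le \pi/2 \text{ for all } y \in A \,\}.
\end{equation}

Let $\inf d_f < a \le d_f(o)$, and let $p$ be the projection of $o$ to
$D_a$.  For $y \in A$, the ray $\gamma_{py}$ lies in $D_a$, so that
$d(p,\gamma_{py}(s)) \le d(o,\gamma_{py}(s))$ for all $s$ by (F1).
Hence $b_y(p) \le 0$, and $p \in K$.  It follows that $\inf_K d_f =
\inf_X d_f$.  As this infimum is not attained, $K$ is not compact.

Being proper, $K$ then contains a ray, and so $K(\infty) \neq
\emptyset$.  By \eqref{eq:K}, the space $A$ coincides with its closed
ball of radius $\pi/2$ around any point of $K(\infty)$.  Therefore $A
\neq \emptyset$, $\rad A \le \pi/2$, and $A$ is contractible by (F4).
\qed

\section{Ideal boundaries of small diameter}

It remains to prove Theorems \ref{thm:small} and \ref{thm:center}.

\subsection{A common point of horoballs}

The following lemma is the only place where the dimension is used.

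\begin{lem}\label{lem:horoball}
  Let $X$ and $n$ be as in Theorem \ref{thm:small}.  For every $R > 0$
  there is a point $p \in X$ with $d(o,p) \le R$ such that
  \[
  b_y(p) \le -\frac{R}{n+1} \quad \text{for all } y \in X(\infty).
  \]
\end{lem}

\begin{proof}
  Let $B$ be the closed ball of radius $R$ around $o$.  It is compact,
  and $\dim B \le n$.  If the lemma fails, then the open sets $\{b_y >
  -R/(n+1)\}$, $y \in X(\infty)$, cover $B$.  This cover has a finite
  refinement $V_1,\dots,V_m$ by open subsets of $B$ such that no point
  lies in more than $n+1$ of the $V_i$.  Choose $y_1,\dots,y_m \in
  X(\infty)$, not necessarily distinct, with
  \begin{equation}\label{eq:cover}
    b_{y_i} > -\frac{R}{n+1} \quad \text{on } V_i.
  \end{equation}
  A partition of unity subordinate to $\{V_i\}$ is a continuous map
  \[
  \varphi = (\varphi_1,\dots,\varphi_m) \colon B \to
  \triangle := \{\, s \in [0,1]^m \mid s_1 + \dots + s_m = 1 \,\}
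  \]
  such that $\varphi_i$ vanishes outside $V_i$.

  For $s \in \triangle$, start at $o$ and walk a distance $Rs_1$ towards
  $y_1$, then a distance $Rs_2$ towards $y_2$, and so on.  That is, set
  \[
  q_0 := o, \qquad q_j := \gamma_{q_{j-1}y_j}(Rs_j) \quad
  (j = 1,\dots,m), \qquad w(s) := q_m.
  \]
  The walk has length $R$, so $w(s) \in B$.  The map $w \colon \triangle
  \to B$ is continuous, because $d(\gamma_{qy}(t),\gamma_{q'y}(t')) \le
  d(q,q') + |t-t'|$ by (F1).  The $i$-th step lowers $b_{y_i}$ by $Rs_i$.
  No step raises $b_{y_i}$, by Lemma \ref{lem:slope} and
  $\angle(y_j,y_i) \le \pi/2$.  Hence
  \begin{equation}\label{eq:walk}
    b_{y_i}(w(s)) \le -Rs_i, \qquad i = 1,\dots,m.
  \end{equation}

  By Brouwer's theorem, the continuous map $\varphi \circ w \colon
  \triangle \to \triangle$ has a fixed point $s$.  Whenever $s_i =
  \varphi_i(w(s))$ is positive, we have $w(s) \in V_i$.  So at most
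  $n+1$ of the $s_i$ are positive, and there is an index $i$ with $s_i
  \ge 1/(n+1)$ and $w(s) \in V_i$.  For this index, \eqref{eq:walk}
  contradicts \eqref{eq:cover}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

For $k = 1,2,\dots$, let $p_k$ be a point given by Lemma
\ref{lem:horoball} for $R = k$, and put $l_k := d(o,p_k) \le k$.  Since
$X(\infty) \neq \emptyset$ and Busemann functions are $1$-Lipschitz, we
have $l_k \ge k/(n+1)$.  By properness, a subsequence of the geodesics
$\gamma_{op_k}$ converges pointwise to a ray $\gamma_{ox}$.  For $y \in
X(\infty)$ and $0 \le t \le l_k$, the convexity of $b_y$ gives
\[
b_y(\gamma_{op_k}(t)) \le \frac{t}{l_k}\, b_y(p_k) \le -\frac{t}{n+1}.
\]
In the limit, $b_y(\gamma_{ox}(t)) \le -t/(n+1)$ for all $t \ge 0$.
Lemma \ref{lem:slope} now yields $\cos\angle(x,y) \ge 1/(n+1)$ for every
$y \in X(\infty)$.  \qed

\subsection{Proof of Theorem \ref{thm:center}}

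Let $A$ and $K$ be as in Section \ref{sec:radius}.  If $\rad A < \pi/2$,
then $C(A)$ is a single point by (F4), and so is $C^2(A)$.

Otherwise $\rad A = \pi/2$.  Then \eqref{eq:K} says that $C(A) =
K(\infty)$, and also shows that this non-empty set has diameter at most
$\pi/2$.  Since $K$ is closed in $X$, we have $\dim K \le \dim X <
\infty$.  Theorem \ref{thm:small}, applied to $K$, gives $\rad K(\infty)
< \pi/2$.  By (F3) and (F4), $C^2(A) = C(K(\infty))$ is a single point.

An isometry $g$ of $X$ with $g(A) = A$ acts isometrically on $A$.  It
therefore preserves $C(A)$ and $C^2(A)$.  Finally, if $g$ commutes with
$f$, then $g(A) = X_{gfg^{-1}}(\infty) = A$.  \qed

\end{document}
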